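\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\qedwhite}{\hfill\ensuremath{\Box}}

\begin{document}
\title{Optimal Polychromatic Colorings of Pairs and Larger Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A coloring of the $t$-subsets of the vertices of a hypergraph is polychromatic if every large enough hyperedge contains $t$-subsets of all colors. For points and disks in the plane such a coloring need not exist when $t=1$. For $t=2$ and $k$ colors, the number of points that a disk has to contain was known to lie between $\Omega(\sqrt k)$ and $O(k)$.

We show that the answer is $\Theta(\sqrt k)$, and that for pseudo-disks and every $t\ge2$ it is $\Theta(tk^{1/t})$. This settles a problem of Smorodinsky. The proof also shows that every $m$-fold covering by finitely many pseudo-disks has $m$ subcoverings that use each region only $\log^{O(1)}m$ times.

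We also solve the problem for shrinkable hypergraphs of VC-dimension $d$, where the answer is $\Theta(k^{1/(t-d+1)})$ for $t\ge d$ and infinite for $t<d$, and we obtain a linear bound for balls in every dimension.
\end{abstract}

\section{Introduction}

The classic $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW} says that in a hypergraph of bounded VC-dimension\footnote{All hypergraphs $H=(V,\EE)$ in this paper are finite. A set $X\subseteq V$ is \emph{shattered} if each of its subsets has the form $e\cap X$ with $e\in\EE$. The \emph{VC-dimension} is the size of a largest shattered set.} a few vertices suffice to meet all the large hyperedges. One may hope for more, namely, for a partition of the vertices into $k$ such sets. This already fails for points and disks in the plane: for every $m$ there is a point set in which every $2$-coloring leaves some disk with at least $m$ points monochromatic~\cite{PTT,PP}.

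Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} proposed to color \emph{$t$-subsets} of vertices instead. For a hypergraph $H$, let $m_H(k,t)$ be the least $m$ for which some $k$-coloring of the $t$-subsets of the vertices puts all $k$ colors inside each hyperedge of size at least $m$. For a family $\HH$ of hypergraphs let $m_{\HH}(k,t)=\sup_{H\in\HH}m_H(k,t)$. A hyperedge of size $m$ has only $\binom mt\le(3m/t)^t$ subsets of size $t$. Hence, if hyperedges of all sizes occur in $\HH$, then
\begin{equation}\label{eq:count}
m_{\HH}(k,t)\ge \tfrac13\,t\,k^{1/t}.
\end{equation}

For pairs of points and disks, Biniaz et al.~\cite{B+} proved the upper bound $3.7^k$. Smorodinsky~\cite{Sm} recently improved it to $O(k)$, and obtained $O(k^{1/(t-1)})$ for $t$-subsets and pseudo-disks.\footnote{Compact Jordan regions are \emph{pseudo-disks} if the boundaries of any two of them either do not meet, or meet in exactly two points and cross there. Finitely many disks become pseudo-disks after a slight enlargement that does not change which of the given points they contain.} He asked whether the bound for pairs can be lowered to $O(\sqrt{k\log k})$ or even to $O(\sqrt k)$, and whether the exponent can be $1/t$ in general. Our main result is that \eqref{eq:count} is tight up to an absolute constant.

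\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that the following holds for all $t\ge2$ and $k\ge1$. Given a finite planar point set $S$ and a finite family $\F$ of pseudo-disks, the $t$-subsets of $S$ have a $k$-coloring in which all $k$ colors occur inside every $F\in\F$ with $|F\cap S|\ge Ktk^{1/t}$.

Dually, the $t$-subsets of $\F$ have a $k$-coloring such that whenever a point lies in at least $Ktk^{1/t}$ members of $\F$, these members contain $t$-subsets of all $k$ colors.
\end{theorem}

The main step of the proof is a statement about vertices. It says that the obstacle for $t=1$ disappears once every point may have a few colors. (Throughout, $\log$ is binary and $[k]=\{1,\dots,k\}$.)

\begin{theorem}\label{thm:multi}
Let $S$ and $\F$ be as above, and let $m\ge2$ and $k\ge1$. Then every point of $S$ can be given $O(k/m+\log^{29}m)$ colors from $[k]$ such that all $k$ colors occur in every $F\in\F$ with $|F\cap S|\ge m$. The same holds with the roles of points and pseudo-disks exchanged.
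\end{theorem}

The term $k/m$ is clearly necessary, and the bound does not depend on $|S|$ or $|\F|$. In particular, a finite $m$-fold covering by disks, which might not split into two coverings, always has $m$ subcoverings such that every disk belongs to $\log^{O(1)}m$ of them.

\medskip
Following~\cite{B+}, call a hypergraph \emph{shrinkable} if every hyperedge contains a hyperedge of each smaller positive size. Let $\HH_d$ be the family of shrinkable hypergraphs of VC-dimension at most $d$. The best known bound for this family was $O(k^{1/(t-d)})$, for $t>d$~\cite{Sm}. We determine the order of magnitude for all $d$ and $t$.

\begin{theorem}\label{thm:vc}
Let $d$ and $t$ be fixed positive integers and let $k\ge2$. If $t<d$, then $m_{\HH_d}(k,t)=\infty$. If $t\ge d$, then $m_{\HH_d}(k,t)=\Theta(k^{1/(t-d+1)})$. Moreover, $k+d-1\le m_{\HH_d}(k,d)\le 2dk$.
\end{theorem}

For balls in $\R^D$ and $t=\lfloor (D+3)/2\rfloor$, only an exponential bound was known when $D\ge3$~\cite{B+}. Smorodinsky~\cite{Sm} gave a sufficient condition for a linear bound and asked whether balls satisfy it. We observe that they do, by a theorem of Adiprasito~\cite{Adi}.

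\begin{theorem}\label{thm:balls}
Let $D\ge2$ be fixed and let $t=\lfloor (D+3)/2\rfloor$. If $H$ is the hypergraph cut out by all balls from a finite set of points in $\R^D$, then $m_H(k,t)=O(k)$.
\end{theorem}

Our starting point for Theorem~\ref{thm:vc} is the way in which axis-parallel boxes are handled in~\cite{AKP}. There a pair is colored by its \emph{depth}, the length of a longest monotone chain between its two points, so shrinking a large box step by step runs through all the colors. We apply this idea directly, after finding for each depth many subsets that represent it. For Theorems~\ref{thm:main} and~\ref{thm:multi} we go through every region in a fixed order and attach a depth to each \emph{color} at each point. It bounds how long a region can have avoided that color on reaching the point. We arrange that the number of colors of depth $i$ decays exponentially in $i$.

\paragraph{Organization.} Pseudo-disks are the subject of Section~\ref{sec:pd}. In Section~\ref{sec:prop} we isolate the two properties that we need, and Theorems~\ref{thm:multi} and~\ref{thm:main} are derived from them in Sections~\ref{sec:multi} and~\ref{sec:sub}, respectively. Theorem~\ref{thm:vc} is proved in Section~\ref{sec:vc} and Theorem~\ref{thm:balls} in Section~\ref{sec:balls}.

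\subsection{Related work}

In~\cite{AKP} polychromatic colorings of $t$-subsets are found for boxes and for homothets of a polytope. For pseudo-disks that paper studies a different question, the proper coloring of Delaunay-edges. Biniaz et al.~\cite{B+} color a subset by the logarithm of the size of a smallest hyperedge containing it, which is why their bounds are exponential. They match \eqref{eq:count} for hypergraphs with $m_H(k,1)=O(k)$, a condition that disks violate.

The work closest to ours is~\cite{Sm}. It orders the points so that each one is in charge of $O(m)$ pairs, and colors these pairs using disjoint $\varepsilon$-nets. We borrow both steps (Lemma~\ref{lem:order} and the nets of Section~\ref{sec:sub}). In~\cite{Sm} a single point of a disk supplies all the colors, so there can be only $O(m)$ of them. The new ingredient here is Theorem~\ref{thm:multi}, which makes different points of a disk supply different colors. Hall's theorem is also used in~\cite{Sm}, to assign $t$-subsets to smaller subsets. In Section~\ref{sec:vc} we assign them to hyperedges.

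\smallskip
The quasi-uniform sampling of Varadarajan~\cite{Var} and Chan et al.~\cite{CGKS} yields a random set that meets every pseudo-disk with $m$ points and contains each point with probability $O(1/m)$. This gives Theorem~\ref{thm:multi} when $k$ is large in terms of $|S|$, whereas we need $k=O(m^2)$. The idea that late vertices of an order should repair the failures of earlier ones comes from these papers.

\smallskip
Every color class of a polychromatic coloring is an $\varepsilon$-$t$-net in the sense of Alon et al.~\cite{AJKSY}. Thus Theorem~\ref{thm:main} gives $\lfloor(\varepsilon|S|/(Kt))^t\rfloor$ disjoint $\varepsilon$-$t$-nets. Lemma~\ref{lem:window} below is a fractional version of the Mnets of Mustafa and Ray~\cite{MR}. It rests on the existence of large bicliques in dense incidence graphs. Such bicliques are known for semi-algebraic relations~\cite{FPS}, and were used for $y$-monotone pseudo-disks by Hunter et al.~\cite{HMST}.

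\section{Coloring $t$-subsets with respect to pseudo-disks}\label{sec:pd}

The \emph{primal} hypergraph of $S$ and $\F$ has vertex set $S$ and hyperedges $F\cap S$ for $F\in\F$. The \emph{dual} hypergraph has vertex set $\F$ and hyperedges $\{F\in\F: p\in F\}$ for $p\in S$. Since $\F$ is finite, a suitable finite $S$ represents all the points of the plane in the dual hypergraph.

\subsection{Two properties of pseudo-disks}\label{sec:prop}

\begin{definition}
Let $H=(V,\EE)$ be a hypergraph and let $b,c$ be positive integers.
\begin{enumerate}
\item $H$ is \emph{$c$-sparse} if for every $X\subseteq V$ at most $c|X|$ pairs have the form $e\cap X$ with $e\in\EE$.
\item $H$ has the \emph{$b$-biclique property} if the following holds for every $0<\delta\le1$. Whenever $\nu$ and $\mu$ are probability distributions on $V$ and on $\EE$ with $\Ex_{e\sim\mu}\,\nu(e)\ge\delta$, there is a set $M\subseteq V$ such that $\nu(M)\ge(\delta/2)^b$ and $\mu(\{e: M\subseteq e\})\ge(\delta/2)^b$.
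\end{enumerate}
\end{definition}

The pairs in the first property are the edges of the Delaunay-graph of $X$. For pseudo-disks this graph is planar, both in the primal case~\cite{BPR} and in the dual case~\cite{Kes}. Therefore both hypergraphs are $3$-sparse. For the second property we need the following result.

\begin{theorem}[\cite{ABAB}]\label{thm:abab}
If the members of a finite family of pseudo-disks have a common point, then every finite point set $S$ has a linear order in which there are no $a_1<b_1<a_2<b_2$ with $a_1,a_2\in A\setminus B$ and $b_1,b_2\in B\setminus A$ for two members $A,B$ of the family.
\end{theorem}

\begin{lemma}\label{lem:biclique}
The primal and the dual hypergraph of points and pseudo-disks have the $6$-biclique property.
\end{lemma}

\begin{proof}
Let $\nu$ and $\mu$ be distributions on $S$ and $\F$ such that a random point lies in an independent random pseudo-disk with probability at least $\delta$. Both claims follow if we find a set $M\subseteq S$ with $\nu(M)\ge(\delta/2)^6$ that lies in a $\mu$-random pseudo-disk with probability at least $(\delta/2)^6$. We may assume that $\nu$ is positive on every point.

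Set $\eta=\delta^2$. Two independent random points both lie in a random $F$ with probability $\Ex\,\nu(F\cap S)^2\ge\eta$. Hence we can fix a point $o$ such that the random set
\[
A=\begin{cases}F\cap S&\text{if } o\in F,\\ \emptyset&\text{otherwise}\end{cases}
\]
satisfies $\Ex\,\nu(A)\ge\eta$. Order $S$ by applying Theorem~\ref{thm:abab} to the pseudo-disks that contain $o$.

Tile $[0,1]$, in this order, by segments of lengths $\nu(p)$ for $p\in S$. Also cut $[0,1]$ into $g=\lceil16/\eta^2\rceil\le17/\eta^2$ equal parts. Let $\nu_i(p)$ be $g$ times the length of the overlap of the segment of $p$ with the $i$th part. Then $\nu_1,\dots,\nu_g$ are distributions whose average is $\nu$. Their supports $I_1,\dots,I_g$ are intervals of the order, and any two of them share at most one point.

For two possible values $A,B$ of the random set, at most two indices $i$ make $A\cap I_i$ and $B\cap I_i$ incomparable under inclusion. Indeed, if we list the symmetric difference of $A$ and $B$ in order, then we switch between $A\setminus B$ and $B\setminus A$ at most twice. For each such index, $I_i$ contains both points of some switch, and two different intervals cannot contain the same switch.

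Say that $A$ is \emph{heavy} at $i$ if $\nu_i(A)\ge\eta/2$. Choose $i\in[g]$ uniformly, and let $A$ and $B$ be independent copies of the random set. Then $A$ is heavy at $i$ with probability at least $\eta/2$. By the Cauchy--Schwarz inequality, both $A$ and $B$ are heavy at $i$ with probability at least $\eta^2/4$. They are incomparable on $I_i$ with probability at most $2/g\le\eta^2/8$. By symmetry,
\[
\Pr[A\text{ is heavy at }i\text{ and }A\cap I_i\subseteq B]\ge\eta^2/16 .
\]
So we can fix $i$ and a value $A$ that is heavy at $i$ such that $M=A\cap I_i$ lies in $B$ with probability at least $\eta^2/16\ge(\delta/2)^6$. Finally, $\nu(M)\ge\nu_i(A)/g\ge\eta^3/34\ge(\delta/2)^6$.\qedwhite
\end{proof}

\subsection{Coloring every vertex with a few colors}\label{sec:multi}

In the rest of Section~\ref{sec:pd}, $H=(V,\EE)$ is any $c$-sparse hypergraph with the $b$-biclique property, $m\ge2$ is even, and $\Delta=6cm$. The first lemma is a variant of a lemma from~\cite{Sm}, proved by the sampling method of Clarkson and Shor~\cite{CS}.

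\begin{lemma}\label{lem:order}
There is a linear order of $V$, and for every $v\in V$ a set $N(v)$ of at most $\Delta$ vertices preceding $v$, such that $u\in N(v)$ whenever $u<v$ are among the first $m$ vertices of a hyperedge.
\end{lemma}

\begin{proof}
For a nonempty $X\subseteq V$ let $G_X$ be the graph of the pairs that are contained in some set $e\cap X$ of size at most $m$. Form $Y\subseteq X$ by keeping every vertex independently with probability $1/m$. An edge of $G_X$ has the form $e\cap Y$ with probability at least $m^{-2}(1-1/m)^{m-2}\ge1/(3m^2)$. The expected number of pairs of this form is at most $c|X|/m$. Thus $G_X$ has at most $3cm|X|$ edges, and so it has a vertex of degree at most $\Delta$.

Starting with $X=V$, make such a vertex $v$ the last one in $X$, let $N(v)$ be its neighborhood in $G_X$, and continue with $X\setminus\{v\}$. If $v$ is among the first $m$ vertices of $e$, then $|e\cap X|\le m$ when $v$ is chosen. Hence $N(v)$ contains all the earlier vertices of $e$.\qedwhite
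\end{proof}

Fix this order. The \emph{head} of a hyperedge of size at least $m$ is the set of its first $m$ vertices. A \emph{$z$-window} is a set of $z$ consecutive vertices of a head. The next lemma lets a vertex test all the windows before it with one random set.

\begin{lemma}\label{lem:window}
Let $z\le m$ be a positive multiple of $4$ and let $\lambda=(z/(4\Delta))^{b+1}$. Suppose that $N(v)$ contains a $z$-window. Then there is a random set $M$, which is always a subset of some head and has at least $\lambda\Delta$ vertices, such that $\Pr[M\subseteq Z]\ge\lambda$ for every $z$-window $Z\subseteq N(v)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a distribution on the $z$-windows in $N(v)$. By the minimax theorem, it is enough to find one set of at least $\lambda\Delta$ vertices that lies in a $\mu$-random window with probability at least $\lambda$. (Such a set is automatically a subset of a head.)

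Set $\varepsilon=z/\Delta$. Cut $N(v)$ into consecutive blocks of $z/4$ vertices, where the last block may be smaller. There are at most $4/\varepsilon$ full blocks. Consider a window $Z\subseteq N(v)$, and fix a hyperedge $e_Z$ from which it comes. At least $z/2$ vertices of $Z$ lie in blocks strictly between the blocks of its first and last vertex. Each such block $J$ is full and satisfies $Z\cap J=e_Z\cap J$. For one of them, $|e_Z\cap J|\ge(z/2)(\varepsilon/4)=(\varepsilon/2)|J|$. Assign $Z$ to this block.

Some block $J$ receives windows of total measure at least $\varepsilon/4$. Condition $\mu$ on these windows, and apply the biclique property with $\delta=\varepsilon/2$ to the uniform distribution on $J$ and the distribution of $e_Z$. We get a set $M\subseteq J$ of size at least $(\varepsilon/4)^bz/4=\lambda\Delta$. It lies in $e_Z\cap J\subseteq Z$ with conditional probability at least $(\varepsilon/4)^b$, and hence with probability at least $\lambda$.\qedwhite
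\end{proof}

Suppose that every vertex $v$ has a list of colors $U(v)$ and picks a subset $P(v)\subseteq U(v)$. We say that a set of vertices $M$ \emph{misses} a color if this color belongs to $U(v)\setminus P(v)$ for every $v\in M$. The first half of the next proof is the usual random construction of a disperser~\cite{Sip}.

\begin{lemma}\label{lem:pick}
Let $0<\lambda\le1$ and $0<x\le k$, and suppose that every list $U(v)\subseteq[k]$ has at most $x$ colors. Then one can pick sets $P(v)\subseteq U(v)$ with
\[
|P(v)|\le\frac{12}{\lambda^2}+\frac{3x}{\lambda\Delta}\Bigl(1+\ln\frac{2k}{\lambda x}\Bigr)
\]
such that every set of at least $\lambda\Delta$ vertices of a head misses fewer than $\lambda x/2$ colors.
\end{lemma}

\begin{proof}
Set $y=\lambda x/2$, $q=\lceil y\rceil$ and $\gamma=2\Delta/y+1+\ln(k/y)$, and let $h=\lceil2\gamma/\lambda\rceil\le3\gamma/\lambda$. Let every color of $[k]$ draw $h$ \emph{labels} from $[2\Delta]$, uniformly and independently. The probability that $q$ given colors all avoid a given set of at least $\lambda\Delta$ labels is at most
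\[
\exp(-\lambda hq/2)\le\exp(-\gamma q)\le\exp\bigl(-2\Delta-q(1+\ln(k/y))\bigr).
\]
There are at most $2^{2\Delta}$ sets of labels, and $\binom kq\le\exp(q(1+\ln(k/y)))$ sets of $q$ colors. So we can fix an outcome in which every set of at least $\lambda\Delta$ labels is avoided by at most $q-1<y$ colors. Let $\Gamma_a$ be the set of colors that drew the label $a$.

Now go over the vertices in order and give each vertex $v$ a label $a(v)$. Since $\sum_a|U(v)\cap\Gamma_a|\le hx$, fewer than $\Delta$ labels satisfy $|U(v)\cap\Gamma_a|>hx/\Delta$. At most $\Delta$ labels have been given to vertices of $N(v)$. Choose $a(v)$ outside these two sets and put $P(v)=U(v)\cap\Gamma_{a(v)}$. Then $|P(v)|\le3\gamma x/(\lambda\Delta)$, which is the stated bound.

By Lemma~\ref{lem:order} the vertices of a head have distinct labels. A color missed by a subset $M$ of a head therefore avoids $|M|$ labels. If $|M|\ge\lambda\Delta$, then there are fewer than $y$ such colors.\qedwhite
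\end{proof}

We can now prove Theorem~\ref{thm:multi}, in a slightly stronger form that will be needed later.

\begin{proposition}\label{prop:multi}
There is a constant $K_0=K_0(b,c)\ge1$ such that for every $k\ge1$ there are sets $P(v)\subseteq[k]$ with $|P(v)|\le K_0(k/m+\log^{4b+5}m)$ and with the following property: for every head, the sets $P(v)$ of its last $m/2$ vertices cover $[k]$.
\end{proposition}

\begin{proof}
If $m<20(2\log m+1)^2$, then $m$ is bounded by an absolute constant and we can take $P(v)=[k]$. So assume the opposite. We may also assume that $k\le m^2$. Indeed, for a larger $k$ we split $[k]$ into $m^2$ groups of at most $2k/m^2$ colors and treat each group as one color. Every vertex then gets $O(m)$ groups, that is, $O(k/m)$ colors.

There will be $L=\lfloor\log k\rfloor+1\le2\log m+1$ rounds. For $i\in[L]$ set
\[
z_i=4\Bigl\lfloor\frac m{20i^2}\Bigr\rfloor\ge\frac m{10i^2},\qquad
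\lambda_i=\Bigl(\frac{z_i}{4\Delta}\Bigr)^{b+1}\ge(240\,c\,i^2)^{-(b+1)} .
\]
Note that $\sum_i z_i\le(m/5)\sum_i i^{-2}<m/3$.

At the start of round $i$ every vertex $v$ has a list $U_i(v)$ of at most $x_i=k/2^{i-1}$ colors, where $U_1(v)=[k]$. Pick sets $P_i(v)\subseteq U_i(v)$ by Lemma~\ref{lem:pick}, with $\lambda=\lambda_i$ and $x=x_i$. The new lists are defined as follows. If $N(v)$ contains no $z_i$-window, then $U_{i+1}(v)=\emptyset$. Otherwise, take the random set $M$ that Lemma~\ref{lem:window} gives for $v$ and $z_i$. Let $U_{i+1}(v)$ consist of the colors that $M$ misses in round $i$ with probability at least $\lambda_i$. The set $M$ always misses fewer than $\lambda_ix_i/2$ colors, so $|U_{i+1}(v)|\le x_i/2=x_{i+1}$, as required. Since $x_{L+1}<1$, all the lists $U_{L+1}(v)$ are empty.

Let $P(v)=P_1(v)\cup\dots\cup P_L(v)$. Then
\[
|P(v)|\le\sum_{i=1}^L\frac{12}{\lambda_i^2}+\frac{6k}{\Delta}\sum_{i=1}^L\frac{1+\ln(2^i/\lambda_i)}{2^i\lambda_i}.
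\]
As $1/\lambda_i=O(i^{2b+2})$, the first sum is $O(L^{4b+5})$ and the second sum is $O(1)$. This gives the bound on $|P(v)|$.

Suppose for contradiction that some color $j$ belongs to $P(v)$ for none of the last $m/2$ vertices of some head. Skip the first $m/2$ vertices of this head, and then mark off consecutive windows $Z_1,\dots,Z_L$ of sizes $z_1,\dots,z_L$. The last vertex of the head comes after all of them.

We claim that for $i=1,\dots,L+1$ we have $j\in U_i(v)$ for every vertex $v$ of the head that comes after $Z_1\cup\dots\cup Z_{i-1}$. This is trivial for $i=1$. Suppose that it holds for some $i\le L$. Then $j\in U_i(u)\setminus P_i(u)$ for all $u\in Z_i$, so every subset of $Z_i$ misses $j$ in round $i$. Let $v$ be a vertex of the head after $Z_i$. By Lemma~\ref{lem:order} we have $Z_i\subseteq N(v)$. Thus the random set of $v$ lies in $Z_i$ with probability at least $\lambda_i$, and $j\in U_{i+1}(v)$. This proves the claim. For the last vertex $v$ of the head it gives $j\in U_{L+1}(v)=\emptyset$, a contradiction.\qedwhite
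\end{proof}

\begin{proof}[of Theorem~\ref{thm:multi}]
By Section~\ref{sec:prop}, Proposition~\ref{prop:multi} applies to the primal and the dual hypergraph with $c=3$ and $b=6$, and $4b+5=29$. If $m$ is odd, then apply it with $m-1$.\qedwhite
\end{proof}

\subsection{Coloring pairs and larger subsets}\label{sec:sub}

With $k=\Theta(m^2)$, Proposition~\ref{prop:multi} gives $O(m)$ colors to every vertex $v$. It remains to pass these colors on to the pairs in which $v$ is the later vertex. For $t>2$ the other vertices provide further colors, as in~\cite{AKP,B+,Sm}.

\begin{proof}[of Theorem~\ref{thm:main}]
We show that every $c$-sparse hypergraph $H$ with the $b$-biclique property satisfies $m_H(k,t)\le Ktk^{1/t}$, where $K=K(b,c)$.

A shattered set of size $s$ satisfies $\binom s2\le cs$, so the VC-dimension of $H$ is at most $2c+1$. Apply the $\varepsilon$-net theorem~\cite{HW} with $\varepsilon=1/(24c)$. It gives a positive integer $\beta=\beta(c)$ such that every nonempty $W\subseteq V$ has a subset of at most $\beta$ vertices that meets every hyperedge $e$ with $|e\cap W|\ge|W|/(24c)$. If $|W|\le\Delta$, then this includes every hyperedge with $|e\cap W|\ge m/4$.

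Let $m=8\beta r$, where the integer $r\ge t$ will be chosen at the end. For every vertex $v$, remove such a net from $N(v)$, then a net from what remains, and so on, $2r$ times (the net of the empty set is empty). At most $2r\beta=m/4$ vertices are removed in total. We obtain pairwise disjoint sets
\[
Q_1(v),\dots,Q_r(v),\ Q'_1(v),\dots,Q'_r(v)\subseteq N(v),
\]
each of which meets every hyperedge that has at least $m/2$ vertices in $N(v)$.

Apply Proposition~\ref{prop:multi} with $k_0=\lfloor rm/(2K_0)\rfloor$ colors. If $r$ is at least some constant $r_0=r_0(b,c)$, then $k_0\ge r^2/K_0$ and
\[
|P(v)|\le r/2+K_0\log^{4b+5}(8\beta r)\le r .
\]
Denote the elements of $P(v)$ by $p_1(v),p_2(v),\dots$

The colors of the $t$-subsets are the pairs $(j,I)$, where $j\in[k_0]$ and $I$ is a $(t-2)$-subset of $[r]$. Let $T$ be a $t$-subset with last vertex $v$. Suppose that $T\setminus\{v\}$ consists of one vertex from some $Q_a(v)$ with $a\le|P(v)|$, and one vertex from each $Q'_i(v)$ with $i\in I$. Then $a$ and $I$ are determined by $T$, and we color $T$ with $(p_a(v),I)$. The remaining $t$-subsets are colored arbitrarily.

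Consider a hyperedge $e$ of size at least $m$ and a color $(j,I)$. One of the last $m/2$ vertices $v$ of the head of $e$ has $j=p_a(v)$ for some $a\le r$. The first $m/2$ vertices of $e$ lie in $N(v)$, so $e$ meets $Q_a(v)$ and every $Q'_i(v)$. Hence $e$ contains a $t$-subset of color $(j,I)$.

The number of colors is $k_0\binom r{t-2}\ge(r/t)^t/K_0$. For $r=\lceil\max\{r_0,K_0\}\,tk^{1/t}\rceil$ this is at least $k$, and we merge colors until exactly $k$ remain. Since $m=8\beta r$, the theorem follows.\qedwhite
\end{proof}

\section{Coloring $t$-subsets of hypergraphs of bounded VC-dimension}\label{sec:vc}

\subsection{Coloring by depth}

We would like to color a subset by the size of the hyperedge that it represents. The next lemma provides distinct representatives. Its proof is the linear-algebraic argument of Frankl and Pach~\cite{FP}, carried out modulo a prime so that it covers many sizes at once.

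\begin{lemma}\label{lem:sdr}
Let $H$ have VC-dimension at most $d$, let $p>d$ be a prime, and let $\EE'$ be the set of hyperedges whose size is congruent to $d$ modulo $p$. Then there are pairwise distinct $d$-subsets $R(e)\subseteq e$ for $e\in\EE'$.
\end{lemma}

\begin{proof}
Consider the matrix over $\mathbb F_p$ with a row for every $e\in\EE'$ and a column for every $d$-subset $R$, whose entry is $1$ if $R\subseteq e$ and $0$ otherwise. It is enough to show that the rows are independent. Indeed, then some square submatrix that uses all the rows is nonsingular, and a nonzero term of its determinant gives the sets $R(e)$.

Suppose that $(\alpha_e)_{e\in\EE'}$ is a nontrivial dependence, and put $g(X)=\sum_{e\supseteq X}\alpha_e$. Thus $g$ vanishes on all $d$-subsets. For $|X|<d$ we have
\[
\sum_{v\notin X}g(X\cup\{v\})=\sum_{e\supseteq X}(|e|-|X|)\alpha_e=(d-|X|)\,g(X),
\]
and $d-|X|\ne0$ in $\mathbb F_p$. By downward induction, $g$ vanishes on all sets of size at most $d$.

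On the other hand, $g(e)\ne0$ if $e$ is inclusion-maximal with $\alpha_e\ne0$. Let $X$ be an inclusion-minimal set with $g(X)\ne0$, so $|X|>d$. By inclusion--exclusion, every $Y\subseteq X$ satisfies
\[
\sum_{e:\,e\cap X=Y}\alpha_e=\sum_{Y\subseteq Z\subseteq X}(-1)^{|Z\setminus Y|}g(Z)=\pm g(X)\ne0 .
\]
Therefore $X$ is shattered, a contradiction.\qedwhite
\end{proof}

\begin{proof}[of the upper bounds in Theorem~\ref{thm:vc}]
Let $H\in\HH_d$ and $t\ge d$. Choose a prime $p$ with $d<p\le2d$ and apply Lemma~\ref{lem:sdr}. A hyperedge of size $d+ip$ is said to have \emph{depth} $i$. It \emph{claims} the $\binom{ip}{t-d}$ sets $T$ of size $t$ with $R(e)\subseteq T\subseteq e$. Since the sets $R(e)$ are distinct, every $T$ is claimed at most $\binom td$ times.

Give a hyperedge of depth $i$ the weight $w_i=\bigl\lfloor\binom{ip}{t-d}/\binom td\bigr\rfloor$. Then every subfamily of $\EE'$ claims at least as many distinct sets as its total weight. By Hall's theorem, we can allot to every hyperedge of depth $i$ exactly $w_i$ of the sets that it claims, such that no set is allotted twice.

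Fix an integer $h\ge0$. For every hyperedge of depth $i\le h$, color its allotted sets with the colors $(i,1),\dots,(i,w_i)$. Color the remaining $t$-subsets arbitrarily. Since $H$ is shrinkable, a hyperedge of size at least $d+hp$ contains hyperedges of all the depths $0,\dots,h$. So it contains all the $w_0+\dots+w_h$ colors.

This sum is $\Theta(h^{t-d+1})$ as $h\to\infty$, so it reaches $k$ for some $h=O(k^{1/(t-d+1)})$. If $t=d$, then $w_i=1$ for every $i$, and $h=k-1$ gives $m_H(k,d)\le d+(k-1)p\le2dk$.\qedwhite
\end{proof}

\subsection{A matching construction}

Fix $d\ge2$. By a \emph{structure} we mean a finite linearly ordered set with a partial $d$-ary operation $f$. A subset is \emph{closed} if it contains every defined value of $f$ on its elements. An intersection of closed sets is closed, so every set has a \emph{closure}. A \emph{copy} of a structure $B$ in a structure $C$ is a closed subset of $C$ which, with the inherited order and operation, is isomorphic to $B$. We use the following special case of a theorem of Hubi\v cka and Ne\v set\v ril.

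\begin{theorem}[{\cite[Theorem 2.19]{HN}}]\label{thm:hn}
For all structures $A,B$ and every $k$ there is a structure $C$ with the following property: for every $k$-coloring of the copies of $A$ in $C$, there is a copy of $B$ in $C$ inside which all the copies of $A$ have the same color.
\end{theorem}

Let $B_s$ be the structure on $[s]$, with the usual order, in which $f(x_1,\dots,x_d)$ is defined exactly when $x_1<\dots<x_d$, and equals $x_{d-1}+1$. Consider a nonempty set $T=\{x_1<\dots<x_t\}\subseteq[s]$. If $t<d$, then $T$ is closed. If $t\ge d$, then its closure is
\begin{equation}\label{eq:closure}
\{x_1,\dots,x_{d-2}\}\cup\{x_{d-1},x_{d-1}+1,\dots,x_t\}.
\end{equation}
Indeed, applying $f(x_1,\dots,x_{d-2},\,\cdot\,,x_t)$ repeatedly to $x_{d-1}$ produces the whole interval in \eqref{eq:closure}. Conversely, in an increasing $d$-tuple from \eqref{eq:closure} the entry before the last lies in this interval and is not $x_t$, so $f$ returns its successor within the set. This also shows that the closure of $T$ is always a copy of some $B_{s'}$.

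\begin{proposition}\label{prop:lower}
Let $d\ge2$, $m\ge t\ge1$ and $k\ge1$. Set $q=1$ if $t<d$, and $q=\binom{m-d+1}{t-d+1}$ otherwise. Then there is $H\in\HH_d$ such that in every $k$-coloring of its $t$-subsets, some hyperedge of size $m$ contains at most $q$ colors.
\end{proposition}

\begin{proof}
The \emph{pattern} of a $t$-subset $T$ of $B_m$ is the pair $(s,I)$, where $s$ is the size of the closure of $T$ and $I\subseteq[s]$ is the set of positions of $T$ in its closure. If $t<d$, then there is only one pattern. If $t\ge d$, then by \eqref{eq:closure} the pattern is determined by the differences $x_{i+1}-x_i$ for $d-1\le i<t$. These are $t-d+1$ positive integers whose sum is at most $m-d+1$. In both cases we can list the patterns as $(s_1,I_1),\dots,(s_n,I_n)$ with $n\le q$.

Let $C_0=B_m$, and let $C_i$ be given by Theorem~\ref{thm:hn} for $A=B_{s_i}$ and $B=C_{i-1}$. The vertex set of $H$ is $C_n$, and its hyperedges are all the copies of $B_1,\dots,B_m$ in $C_n$.

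The first $i$ elements of $B_s$ form a copy of $B_i$, so $H$ is shrinkable. Suppose that $X=\{y_1<\dots<y_{d+1}\}$ is shattered. Take hyperedges $e$ and $e'$ with $X\subseteq e$ and $e'\cap X=X\setminus\{y_d\}$. Then $e\cap e'$ is a closed subset of $e$ that contains $y_1,\dots,y_{d-1},y_{d+1}$. By \eqref{eq:closure} it also contains $y_d$, a contradiction. Thus $H\in\HH_d$.

Given a $k$-coloring of the $t$-subsets, color every copy of $B_{s_n}$ with the color of its subset in the positions $I_n$. Pass to a copy of $C_{n-1}$ in which this coloring is constant. Repeat the same step inside this copy with $(s_{n-1},I_{n-1})$, and so on. We end with a copy of $B_m$ in which the color of a $t$-subset depends only on its pattern. This is the required hyperedge.\qedwhite
\end{proof}

\begin{proof}[of the lower bounds in Theorem~\ref{thm:vc}]
If $t<d$, then Proposition~\ref{prop:lower} gives monochromatic hyperedges of arbitrarily large size, so $m_{\HH_d}(k,t)=\infty$.

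Let $m\ge t\ge d$. If $d\ge2$, then Proposition~\ref{prop:lower} shows that $m_{\HH_d}(k,t)>m$ whenever $k>\binom{m-d+1}{t-d+1}$. For $d=1$ the same is shown by the hypergraph with the hyperedges $[1],\dots,[m]$. Hence $m_{\HH_d}(k,t)=\Omega(k^{1/(t-d+1)})$. For $t=d$ we can take $m=k+d-2$, which gives $m_{\HH_d}(k,d)\ge k+d-1$.\qedwhite
\end{proof}

\section{Coloring $t$-subsets with respect to balls}\label{sec:balls}

Theorem~\ref{thm:balls} is a short deduction from two results that are available as preprints. They are not used elsewhere in this paper. For a family $\BB$ of $t$-sets, let $\partial\BB$ be the family of the $(t-1)$-sets that are contained in some member of $\BB$.

\begin{theorem}[\cite{Sm}]\label{thm:shadow}
Let $H=(V,\EE)\in\HH_d$ and $t\ge2$. Suppose that for every $X\subseteq V$, every family $\BB$ of $t$-sets of the form $e\cap X$ with $e\in\EE$ satisfies $|\BB|\le a|\partial\BB|$. Then $m_H(k,t)=O(k)$, where the constant depends only on $a$, $d$ and $t$.
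\end{theorem}

\begin{theorem}[\cite{Adi}]\label{thm:gks}
If a finite $s$-dimensional simplicial complex has a piecewise linear embedding in $\R^{2s}$, then its number of $s$-dimensional faces is at most $s+2$ times its number of $(s-1)$-dimensional faces.
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:balls}]
Balls in $\R^D$ have VC-dimension $D+1$. The hypergraph $H$ is also shrinkable: enlarge a ball slightly, move its center a little so that its distances to the points are distinct, and then decrease the radius. It remains to check the condition of Theorem~\ref{thm:shadow}.

Let $s=\lceil D/2\rceil=t-1$, and let $\BB$ be a nonempty family of $t$-sets cut out from a set of points $X$ by balls. Regard $\R^D$ as a subspace of $\R^{2s}$ and extend the balls, keeping their centers and radii. After enlarging them slightly, we can perturb $X$ into general position in $\R^{2s}$ without changing $\BB$.

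Let $T,T'\in\BB$. If they share a point, then $T\cup T'$ has at most $2s+1$ points and is affinely independent. So the convex hulls of $T$ and $T'$ meet exactly in the convex hull of $T\cap T'$. Now suppose that they are disjoint, and are cut out by balls with centers $o,o'$ and radii $\rho,\rho'$. The affine function
\[
x\mapsto\bigl(\|x-o\|^2-\rho^2\bigr)-\bigl(\|x-o'\|^2-\rho'^2\bigr)
\]
is negative on $T$ and positive on $T'$, so the two convex hulls are disjoint. Thus the members of $\BB$ span an $s$-dimensional geometric simplicial complex in $\R^{2s}$. By Theorem~\ref{thm:gks} we have $|\BB|\le(s+2)|\partial\BB|$.\qedwhite
\end{proof}

\section{Discussion}

We have determined the order of $m_{\HH}(k,t)$ for pseudo-disks and for shrinkable hypergraphs of bounded VC-dimension. We made no attempt to optimize the constant in Theorem~\ref{thm:main}, which is very large, or the exponent $29$ in Theorem~\ref{thm:multi}.

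The question that we find most attractive is whether the logarithmic term in Theorem~\ref{thm:multi} can be replaced by a constant. Two colors per point are not enough for disks, even when $k=3$ and $m$ is arbitrarily large. Otherwise, coloring each point with a color that it lacks would give a $3$-coloring with no large monochromatic disk, and Dam\'asdi and P\'alv\"olgyi~\cite{DP} showed that such a coloring need not exist.

Theorem~\ref{thm:main} needs no shrinkability, while the upper bound in Theorem~\ref{thm:vc} relies on it. We do not know whether that bound holds for all hypergraphs of VC-dimension $d$. Finally, for balls in dimension $D\ge3$ a gap remains between Theorem~\ref{thm:balls} and the lower bound~\eqref{eq:count}.

\end{document}
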